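\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\scA{\mathscr{A}}
\def\fh{\mathfrak{h}}
\def\bc{\mathbf{c}}
\def\bk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\br{\mathbf{r}}
\def\la{\lambda}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Random walks on affine buildings]{A local limit theorem for random walks on the chambers of affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

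\begin{abstract}
We prove a local limit theorem for every irreducible radial random walk on the chambers of a thick, locally finite, regular affine building. The type and rank are arbitrary, and no symmetry or moment condition is imposed. This extends a theorem of Parkinson and Schapira on the simple random walk in type $\tilde A_2$. We also obtain asymptotics that are uniform in the position of the walker, in the large deviation domain and up to the walls, and a local limit theorem for non-radial walks on simply connected semisimple $p$-adic groups. The method is a Doeblin splitting at the spherical idempotent, which reduces the required harmonic analysis to Macdonald's formula.
\end{abstract}

\maketitle

\section*{Introduction}

For a large class of random walks on a real semisimple Lie group, the probability of being in a fixed compact set at time $n$ decays like $\rho^nn^{-N-r/2}$. Here $r$ is the real rank and $N$ is the number of indivisible positive roots. This is the local limit theorem of Bougerol \cite{bougerol}. Over a non-archimedean field the symmetric space is replaced by an \emph{affine building}, and one expects the same law there, even for buildings with no automorphisms.

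A building is a set $\cC$ of \emph{chambers} with a distance function $\delta$ taking values in a Coxeter group $W$. A random walk $P=(p(c,d))_{c,d\in\cC}$ is \emph{radial} if $p(c,d)$ is a function of $\delta(c,d)$. Such walks lie in a noncommutative Hecke algebra. Parkinson and Schapira \cite{PS} computed the Plancherel measure of this algebra in type $\tilde A_2$, and deduced a local limit theorem, with exponent $4$, for the simple random walk.

We prove three results for thick, locally finite, regular buildings of any affine type, reducible types included. Let $r$ be the dimension of an apartment and $N$ the number of parallel classes of walls in it.

\begin{enumerate}
\item For every irreducible radial walk (Theorem~\ref{thm:llt}),
$$
p^{(n)}(c,d)=C_0\,\Phi(w)\,\rho^n\,n^{-N-r/2}\big(1+O(n^{-1})\big)\qquad\text{if }\delta(c,d)=w.
$$
The positive numbers $\rho$, $C_0$ and $\Phi(w)$ are read off from the Perron--Frobenius theory of an explicit finite matrix.
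\item There is an asymptotic formula for $p^{(n)}(c,d)$ which is uniform in $d$ (Theorem~\ref{thm:uniform}). For a walk of finite range it covers every chamber that can be reached at time $n$, apart from a boundary layer of width $O(n^{1-\epsilon})$. It also gives the asymptotics of the Green function at the spectral radius.
\item If a group acts strongly transitively on the building, then the law $\rho^nn^{-N-r/2}$ holds for every irreducible aperiodic absolutely continuous walk on the group, radial or not (Theorem~\ref{thm:group}).
\end{enumerate}

To follow \cite{PS} in higher rank one would have to control every series of representations in Opdam's Plancherel formula \cite{opdam2}. We avoid them. Let $E$ be the operator that averages over the chambers around a special vertex. Irreducibility gives $P^m=\epsilon E+B$ with $B\geq0$. Positivity forces the powers of $B$ to be exponentially negligible. Every other term in the expansion of $(\epsilon E+B)^j$ contains the factor $E$, and on such terms the trace is given by the spherical Plancherel formula alone.

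Part~I contains the limit theorems. Two tools are stated there and proved in Part~II: a pair of inversion formulae, and a saddle point estimate valid up to the walls.

We end with related work. Isotropic walks on the \emph{vertices} of a building lie in a commutative algebra. Their local limit theorem is due to Sawyer \cite{sawyer} for trees, to Lindlbauer and Voit \cite{LV} and Cartwright and Woess \cite{CW} in type $\tilde A$, and to Parkinson \cite{P2} in general. Uniform results for vertex walks of finite range were proved by Anker, Schapira and Trojan \cite{AST} and by Trojan \cite{trojan}, following Anker and Ji \cite{AJ} on symmetric spaces. Theorem~\ref{thm:uniform} is modelled on Trojan's theorem, although the walls are handled differently. Tolli \cite{tolli} proved a local limit theorem on $SL_d$ of a local field, for symmetric compactly supported densities. See \cite{P3} for a survey. We know of no earlier local limit theorem for general radial walks on chambers when $r\geq2$. The splitting is a standard device for Markov chains, going back to Doeblin; see Nummelin \cite{nummelin}, and Ney and Nummelin \cite{NN} for its use with Perron eigenvalues. Our inversion formulae are consequences of Macdonald's theory \cite{mac1}, and the second is closely related to Opdam's generating function \cite{opdam1}.

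\section*{Part I: The local limit theorem}

\section{Buildings and random walks}

\subsection{Affine Weyl groups}

Let $R$ be a reduced root system, possibly reducible, spanning a Euclidean space $\fh$ of dimension $r\geq1$. Fix simple roots $\alpha_1,\dots,\alpha_r$. Write $R^+$ for the positive roots, $N=|R^+|$, and $Q$ for the coroot lattice. Let $W_0$ be the Weyl group, $w_0$ its longest element, and $S_0$ the open fundamental sector. Points of $\overline{S_0}$ are \emph{dominant}.

The affine Weyl group $W=Q\rtimes W_0$ is generated by the reflections in the walls $H_{\alpha,k}=\{y\mid\ip{y}{\alpha}=k\}$, $k\in\ZZ$. Its Coxeter generators $s\in S$ are the reflections in the walls of the alcove in $S_0$ with vertex $0$. We identify $w\in W$ with the image of this alcove under $w$, and write $t_\mu$ for translation by $\mu$. Each $w\in W$ has a unique \emph{polar decomposition}
\begin{equation}\label{eq:polar}
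w=u\,t_\la\,v,\qquad u,v\in W_0,\quad\la\in Q,\quad\text{the alcove $t_\la v$ lies in $S_0$}.
\end{equation}
Here $\la$ is dominant. The letters $u,\la,v$ refer to \eqref{eq:polar} whenever $w$ is given.

\subsection{Random walks and the Hecke algebra}

Let $(\cC,\delta)$ be a thick, locally finite, regular building of type $(W,S)$; see \cite{AB} and \cite[\S1]{PS}. Thus every panel of type $s$ lies in $q_s+1$ chambers, with $2\leq q_s<\infty$. The number $q_w$ of chambers $d$ with $\delta(c,d)=w$ is the product of the $q_s$ over a reduced word for $w$.

Let $q_\alpha$ and $q'_\alpha$ be the parameters of the walls $H_{\alpha,0}$ and $H_{\alpha,1}$. They can differ only for the long roots of a component of type $\tilde A_1$ or $\tilde C_k$. Reversing the diagram of such a component if necessary, we assume that $q_\alpha\geq q'_\alpha$.

Let $A_w$ be the operator that averages over $\{d\mid\delta(c,d)=w\}$, and put $T_w=q_w^{1/2}A_w$. These operators form a basis of the \emph{Hecke algebra} $\scA$, in which
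$$
T_wT_s=\begin{cases}T_{ws}&\text{if }\ell(ws)>\ell(w),\\ T_{ws}+(q_s^{1/2}-q_s^{-1/2})T_w&\text{otherwise.}\end{cases}
$$
Write $[h:w]$ for the coefficient of $T_w$ in $h$, and order elements coefficientwise. Then $T_wT_{w'}\geq T_{ww'}$. The functional $\Tr(h)=[h:1]$ is a trace, and $\Tr(hT_{w^{-1}})=[h:w]$.

Let $\scA_+$ be the set of possibly infinite sums $\sum a_wA_w$ with $a_w\geq0$ and finite \emph{mass} $\sum a_w$. It is closed under products. A radial walk is an element $P\in\scA_+$ of mass $1$, and
\begin{equation}\label{eq:pn}
p^{(n)}(c,d)=q_w^{-1/2}[P^n:w]=\Tr(P^nA_{w^{-1}})\qquad\text{if }\delta(c,d)=w.
\end{equation}
Until the end of Section~\ref{sec:uniform}, $P$ is an irreducible radial walk and $w=\delta(c,d)$.

\begin{lemma}\label{lem:aperiodic}
The walk is aperiodic. Hence for each $w\in W$ we have $[P^n:w]>0$ for all large $n$.
\end{lemma}

\begin{proof}
Let $c,d$ be distinct adjacent chambers and suppose that $p^{(k)}(c,d)>0$. Their common panel lies in a third chamber. Since $P^k$ is radial, $p^{(k)}$ is positive on every ordered pair of distinct chambers among these three. So the period divides $2k$ and $3k$, and therefore $k$. Thus adjacent chambers lie in the same cyclic class, and there is only one class.
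\end{proof}

\section{The inversion formulae}

\subsection{The principal series}

A crossing of $H_{\alpha,k}$, with $\alpha\in R^+$, is \emph{positive} if $\ip{\cdot}{\alpha}$ increases, and \emph{negative} otherwise. For $z\in\fh_\CC$ and $s\in S$ define a matrix $\pi_z(T_s)$, indexed by $W_0$, as follows. Given $u\in W_0$, write $us=t_\mu v$ with $v\in W_0$. The $(u,v)$ entry is $e^{\ip{z}{\mu}}$. The $(u,u)$ entry is $q_s^{1/2}-q_s^{-1/2}$ if the crossing from $u$ to $us$ is negative. All other entries are $0$.

Put $W_0(q)=\sum_{v\in W_0}q_v$ and
$$
E=\frac1{W_0(q)}\sum_{v\in W_0}q_v^{1/2}T_v,\qquad \bk=(q_v^{-1/2})_{v\in W_0},\qquad \cE=\frac{\bk\bk^T}{|\bk|^2}.
$$
Then $T_vE=ET_v=q_v^{1/2}E$ for $v\in W_0$, and $E^2=E$.

\begin{prop}\label{prop:principal}
The matrices $\pi_z(T_s)$ define a representation of $\scA$, and the following hold.
\begin{enumerate}
\item The entries of $\pi_z(T_w)$ are nonnegative combinations of the $e^{\ip{z}{\mu}}$, $\mu\in Q$. In the $(u^{-1},v)$ entry, $e^{\ip{z}{\la}}$ has coefficient at least $1$.
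\item $\pi_z(E)=\cE$.
\item For $h\in\scA$ the function $\widehat h(z)=\tr(\pi_z(h)\cE)$ is $W_0$-invariant.
\item There is $\eta\in\fh$ such that $\widehat{A_w}(\eta)=1$ for all $w$, and such that the convex hull of $W_0\eta$ is a neighbourhood of $0$.
\end{enumerate}
\end{prop}

\begin{proof} See Section~\ref{sec:hecke}.\end{proof}

For $h\in\scA_+$ and $y\in\fh$, summation defines $\pi_y(h)$ and $\widehat h(y)$, with values in $[0,\infty]$. The function $\widehat h$ is $W_0$-invariant and log-convex on $\fh$. It is therefore bounded by the mass of $h$ on the convex hull of $W_0\eta$. This is why no moment condition will be needed.

Since $\bk$ is positive, $\widehat h(y)$ is comparable to $\|\pi_y(h)\|$. When it is finite, $\pi_{y+i\theta}(h)$ converges and is dominated entrywise by $\pi_y(h)$, and $\pi_{y+i\theta}$ is multiplicative on such elements. By part~(1),
\begin{equation}\label{eq:cheb}
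[h:w]\leq\|\pi_y(h)\|\,e^{-\ip{y}{\la}}\qquad(h\in\scA_+,\ y\in\fh).
\end{equation}

\subsection{Statement of the formulae}

Put $\sigma_\alpha=(q_\alpha q'_\alpha)^{1/2}>1$ and $\tau_\alpha=(q_\alpha/q'_\alpha)^{1/2}\geq1$. Define
\begin{gather*}
\bc(z)=\prod_{\alpha\in R^+}\frac{(1-\sigma_\alpha^{-1}e^{-\ip{z}{\alpha^\vee}})(1+\tau_\alpha^{-1}e^{-\ip{z}{\alpha^\vee}})}{1-e^{-2\ip{z}{\alpha^\vee}}},\\
\varpi(z)=\prod_{\alpha\in R^+}\ip{z}{\alpha^\vee},\qquad\gamma(z)=\frac1{\varpi(z)\bc(z)}.
\end{gather*}
If $\tau_\alpha=1$, the second factor in the numerator cancels. Hence $1/\bc$ and $\gamma$ are holomorphic and bounded in a uniform neighbourhood of $\overline{S_0}+i\fh$. Working with one factor at a time, we see that for dominant $y$ and every multi-index $\beta$,
\begin{equation}\label{eq:gamma}
\gamma(y)\asymp\prod_{\alpha\in R^+}(1+\ip{y}{\alpha^\vee})^{-1}\qquad\text{and}\qquad|\partial^\beta\gamma(y)|\leq C_\beta\,\gamma(y).
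\end{equation}

Let $Q^*$ be the lattice dual to $Q$, let $\TT=\fh/2\pi Q^*$, and let $\|\theta\|$ be the distance from $\theta$ to $2\pi Q^*$. Normalised Haar measure on $\TT$ is $d^*\theta=V\,d\theta$, where $V=(2\pi)^{-r}\mathrm{vol}(\fh/Q)$. The spherical Plancherel measure is
$$
d\mu_0(\theta)=\frac{d^*\theta}{q_{w_0}|W_0|\,|\bc(i\theta)|^2}.
$$

\begin{thm}\label{thm:inversion}
Let $X,Y\in\scA_+$. Then
\begin{equation}\label{eq:inv1}
\Tr(XEY)=\int_\TT\tr\,\pi_{i\theta}(XEY)\,d\mu_0(\theta).
\end{equation}
If $y$ is dominant and $\widehat X(y),\widehat Y(y)<\infty$, then with $z=y+i\theta$,
\begin{equation}\label{eq:inv2}
[XEY:w]=\frac{q_{w_0}^{1/2}}{W_0(q)}\int_\TT\big(\pi_{w_0z}(X)\bk\big)_{w_0u^{-1}}\big(\bk^T\pi_z(Y)\big)_v\,\frac{e^{-\ip{z}{\la}}}{\bc(z)}\,d^*\theta.
\end{equation}
\end{thm}

\begin{proof} See Section~\ref{sec:hecke}.\end{proof}

\section{The local limit theorem}

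Let $Z=E+\sum_{k=1}^rE\,T_{t_{\alpha_k^\vee}}E$. By Lemma~\ref{lem:aperiodic} we may fix $m\geq1$ and $\epsilon>0$ with $P^m\geq\epsilon Z$. Put
$$
B=P^m-\epsilon E\in\scA_+,\qquad j=\lfloor n/m\rfloor,\qquad B_n=B^jP^{n-mj}.
$$
Telescoping $P^{mj}-B^j$ gives the splitting
\begin{equation}\label{eq:split}
P^n=B_n+\epsilon\sum_{k=0}^{j-1}B^kE\,P^{n-m(k+1)}.
\end{equation}

We have $\pi_z(Z)=\widehat Z(z)\cE$. By Proposition~\ref{prop:principal}, $\widehat Z$ is a nonnegative combination of exponentials in which $1$ and every $e^{\ip{z}{\alpha^\vee}}$, $\alpha\in R$, occur. For $a,b>0$ we have $a+b-|a+be^{i\phi}|\geq\frac{ab}{a+b}(1-\cos\phi)$. Therefore
\begin{equation}\label{eq:Z}
\widehat Z(y)\geq C^{-1}e^{|y|/C}\qquad\text{and}\qquad\widehat Z(y)-|\widehat Z(y+i\theta)|\geq e^{-C(1+|y|)}\|\theta\|^2.
\end{equation}

Let $D$ be the interior of $\{y\in\fh\mid\widehat P(y)<\infty\}$. It is convex and $W_0$-invariant, and it contains $0$. This section needs only $y=0$, but for later use we give estimates on all of $D$. Define
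$$
\Lambda(y)=\min\{\Lambda\geq2\mid\widehat P(y')\leq\Lambda\text{ whenever }|y'-y|<1/\Lambda\}.
$$
This function is $W_0$-invariant, and bounded on compact subsets of $D$.

\emph{The letter $L$ denotes a power $\Lambda(y)^C$. The exponent depends only on the building and the walk, and may increase from one occurrence to the next.}

Let $\rho(y)$ be the spectral radius of $\pi_y(P)$, and let $\kappa=\log\rho$.

\begin{lemma}\label{lem:bounds}
Let $y\in D$ and $z=y+i\theta$. Then $\rho(y)$ is a simple eigenvalue of $\pi_y(P)$, and its spectral projection $\Pi(y)$ has entries in $[1/L,L]$. Moreover $\rho(y)^{\pm1}\leq L$, $e^{|y|}\leq L$, and
$$
\|\pi_z(B)^n\|\leq L\rho(y)^{mn}e^{-n/L},\qquad\|\pi_z(P)^n\|\leq L\rho(y)^ne^{-n\|\theta\|^2/L}.
$$
\end{lemma}

\begin{proof}
Since $\pi_y(P^m)\geq\epsilon\cE$, the entries of $\pi_y(P^m)$ lie in $[1/L,L]$. The Perron--Frobenius theorem gives the simplicity of $\rho(y)$ and the bounds on $\rho(y)^{\pm1}$. The eigenvalue equation shows that the positive left and right eigenvectors have coordinates with ratios at most $L$. This bounds the entries of $\Pi(y)$. Also $\rho(y)^m\geq\epsilon\widehat Z(y)$, so $e^{|y|}\leq L$ by \eqref{eq:Z}.

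For $0\leq t\leq\epsilon\widehat Z(y)$ the matrix $M_t=\pi_y(P^m)-t\cE$ is nonnegative. The positive right eigenvector $\br$ satisfies $M_t\br\leq(\rho(y)^m-t/L)\br$. Hence
$$
\|M_t^n\|\leq L\rho(y)^{mn}e^{-nt/L}.
$$
Now $\pi_z(B)$ is dominated entrywise by $M_\epsilon$. The matrix $\pi_z(P^m)=\pi_z(P^m-\epsilon Z)+\epsilon\widehat Z(z)\cE$ is dominated by $M_t$ with $t=\epsilon(\widehat Z(y)-|\widehat Z(z)|)$, and $t\geq\|\theta\|^2/L$ by \eqref{eq:Z}. Both estimates follow.
\end{proof}

In particular,
\begin{equation}\label{eq:Bn}
\|\pi_{y+i\theta}(B_n)\|\leq L\rho(y)^ne^{-n/L}.
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $y\in D$. The functions $\kappa$ and $\Pi$ extend holomorphically to the ball $|z-y|<1/L$, where they are bounded by $L$ and satisfy
$$
\|\pi_z(P)^n-e^{n\kappa(z)}\Pi(z)\|\leq L\rho(y)^ne^{-n/L}.
$$
The functions $\kappa$ and $b=\tr(\Pi\cE)$ are $W_0$-invariant. The Hessian satisfies $\kappa''(y)\geq1/L$, and $\nabla\kappa(0)=0$.
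\end{lemma}

\begin{proof}
Let $M=\pi_y(P)/\rho(y)$. Conjugating $M$ by $\mathrm{diag}(\br)$ gives a stochastic matrix whose $m$th power has all entries at least $1/L$. Doeblin's estimate gives $\|M^n-\Pi(y)\|\leq L_1e^{-n/L_1}$ for some power $L_1$ of $\Lambda(y)$. So the resolvent of $M$ is bounded by $L$ on the circles $|\zeta-1|=1/(8L_1)$ and $|\zeta|=1-1/(4L_1)$.

By the definition of $\Lambda$ and Cauchy's inequalities, $\|\pi_z(P)-\pi_y(P)\|\leq L|z-y|$ for $|z-y|<1/(2\Lambda(y))$. By the Neumann series, the resolvent bounds persist for $\pi_z(P)/\rho(y)$ when $|z-y|<1/L$. Integrating over the two circles proves the first assertion.

On $D$ we have $\rho=\lim(\widehat{P^n})^{1/n}$ and $b=\lim\rho^{-n}\widehat{P^n}$. This proves the invariance, which forces $\nabla\kappa(0)=0$. Finally, Lemma~\ref{lem:bounds} gives $\mathrm{Re}\,\kappa(y+i\theta)\leq\kappa(y)-|\theta|^2/L$ for small $\theta$, so $\kappa''(y)\geq1/L$.
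\end{proof}

Put $\rho=\rho(0)$ and
\begin{equation}\label{eq:C0}
\Phi(w)=\tr\big(\Pi(0)\pi_0(A_{w^{-1}})\big),\qquad
C_0=\frac{V\gamma(0)^2}{q_{w_0}|W_0|}\int_\fh\varpi(\phi)^2e^{-\frac12\kappa''(0)(\phi,\phi)}\,d\phi.
\end{equation}
Both are positive, because $\Pi(0)$ has positive entries and $\pi_0(A_{w^{-1}})$ is nonnegative and nonzero. Also $\Phi(1)=1$.

\begin{thm}\label{thm:llt}
Let $P$ be an irreducible radial random walk on the chambers of a thick, locally finite, regular affine building. If $\delta(c,d)=w$, then as $n\to\infty$,
$$
p^{(n)}(c,d)=C_0\,\Phi(w)\,\rho^n\,n^{-N-r/2}\big(1+O(n^{-1})\big).
$$
\end{thm}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:inv1}, the functional $h\mapsto\Tr(h)-\int\tr\,\pi_{i\theta}(h)\,d\mu_0$ vanishes on $(P^n-B_n)A_{w^{-1}}$. On $B_nA_{w^{-1}}$, both of its terms are $O(\vartheta^n\rho^n)$ for some $\vartheta<1$, by \eqref{eq:cheb} and \eqref{eq:Bn} with $y=0$. So \eqref{eq:pn} gives
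$$
p^{(n)}(c,d)=\int_\TT\tr\,\pi_{i\theta}(P^nA_{w^{-1}})\,d\mu_0(\theta)+O(\vartheta^n\rho^n).
$$
By Lemmas~\ref{lem:bounds} and~\ref{lem:perturb}, up to an error of the same kind this equals
$$
\frac V{q_{w_0}|W_0|}\int_{|\theta|<\epsilon'}e^{n\kappa(i\theta)}\,\tr\big(\Pi(i\theta)\pi_{i\theta}(A_{w^{-1}})\big)\,\gamma(i\theta)\gamma(-i\theta)\,\varpi(\theta)^2\,d\theta
$$
for small $\epsilon'>0$. Since $\nabla\kappa(0)=0$ and $\kappa''(0)>0$, Laplace's method applies. Substitute $\theta=\phi/\sqrt n$ and expand. As $\varpi^2$ is homogeneous of degree $2N$, the leading term is the stated one. The term of relative order $n^{-1/2}$ is odd in $\phi$ and integrates to zero.
\end{proof}

\begin{remark}
In type $\tilde A_2$ the exponent is $3+1=4$, and for the simple random walk $\Phi(w)$ is the constant $C_w$ of \cite{PS}. The error term there is $O(n^{-1/2})$. The arXiv version of \cite{PS} has an extra factor $q_w^{-2}$ in its form of \eqref{eq:pn}, and hence in its final formula. Taking $n=1$ and $P=A_w$ in \eqref{eq:pn} shows that this factor should be omitted.
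\end{remark}

\section{Uniform asymptotics}\label{sec:uniform}

Since $\kappa''>0$, the map $\nabla\kappa$ is a diffeomorphism from $D$ onto an open set $\mathcal M\ni0$, the \emph{Cram\'er domain}. Put
$$
I(\xi)=\sup_{y\in D}\big(\ip{y}{\xi}-\kappa(y)\big),\qquad\Delta(\la)=\prod_{\alpha\in R^+}\big(1+\ip{\la}{\alpha^\vee}\big).
$$
If $\xi=\nabla\kappa(y)$, the supremum is attained at $y$, and $\nabla I(\xi)=y$.

For $y\in D$ let $\cK_y$ be the open $1/(2\Lambda(y))$-neighbourhood in $\fh$ of the convex hull of $W_0y$. Since $\widehat P$ is convex and invariant, $\Lambda\leq2\Lambda(y)$ on $\cK_y$. So Lemma~\ref{lem:perturb} holds throughout $\cK_y$ with one value of $L$.

By invariance, the ratio $\ip{\nabla\kappa(y)}{\alpha^\vee}/\ip{y}{\alpha^\vee}$ is the average, over the segment $[s_\alpha y,y]$, of the second derivative of $\kappa$ in the unit direction of $\alpha$. Hence $y$ is dominant exactly when $\nabla\kappa(y)$ is. It also follows that
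$$
a(y)=\frac{(2\pi)^{r/2}}{\sqrt{\det\kappa''(y)}}\,\frac{\varpi(y)}{\varpi(\nabla\kappa(y))}
$$
is smooth on $D$, with $1/L\leq a(y)\leq L$ and $|\nabla a(y)|\leq L$.

Write $\varpi(\la-\partial)$ for the differential operator $\prod_{\alpha\in R^+}(\ip{\la}{\alpha^\vee}-\partial_{\alpha^\vee})$. Fix a smooth radial function $\chi:\fh\to[0,1]$, equal to $1$ for $|\theta|\leq\frac12$ and to $0$ for $|\theta|\geq1$.

\begin{prop}\label{prop:saddle}
Let $y\in D$ be dominant and let $\la=n\nabla\kappa(y)$. Let $f$ be $W_0$-invariant, holomorphic and bounded by $L$ within distance $1/L$ of $\cK_y$. Let $g$ be holomorphic and bounded by $L$ within distance $1/L$ of $y$. Put $\chi_y(\theta)=\chi(\Lambda(y)^A\theta)$, where $A$ is a sufficiently large constant. Then for $n\geq L$, with $z=y+i\theta$,
\begin{multline*}
\int_\fh\varpi(z)f(z)g(z)\,e^{n\kappa(z)-\ip{z}{\la}}\chi_y(\theta)\,d\theta\\
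=n^{-N-r/2}e^{-nI(\la/n)}\Big(a(y)f(y)\,\varpi(\la-\partial)g(y)+O\big(L\Delta(\la)/n\big)\Big).
\end{multline*}
The exponents in the conclusion depend on $A$ and on those in the hypotheses.
\end{prop}

\begin{proof} See Section~\ref{sec:saddle}.\end{proof}

Normalise the right and left eigenvectors of $\pi_z(P)$ by $\br(z)=\Pi(z)\bk/b(z)$ and $\bl(z)=\Pi(z)^T\bk$, so that $\cE\br(z)=\bk$. For $w=ut_\la v$ and dominant $y\in D$, define
$$
g_{u,v}(z)=\br(w_0z)_{w_0u^{-1}}\,\bl(z)_v\,\gamma(z),\qquad
K_w(y)=\frac{Vq_{w_0}^{1/2}}{W_0(q)}\,a(y)\,\varpi(\la-\partial)g_{u,v}(y).
$$

\begin{thm}\label{thm:uniform}
Let $P$ be as in Theorem~\ref{thm:llt}. There is a constant $C$ with the following property. Suppose that $\delta(c,d)=w=ut_\la v$, that $\la/n=\nabla\kappa(y)$ with $y\in D$, and that $n\geq\Lambda(y)^C$. Then
$$
p^{(n)}(c,d)=q_w^{-1/2}K_w(y)\,n^{-N-r/2}\,e^{-nI(\la/n)}\Big(1+O\big(\Lambda(y)^C/n\big)\Big),
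$$
and $\Lambda(y)^{-C}\Delta(\la)\leq K_w(y)\leq\Lambda(y)^C\Delta(\la)$. In particular, the relative error is $O(n^{-1})$ uniformly for $\la/n$ in a compact subset of $\mathcal M$.
\end{thm}

\begin{proof}
Write $\xi=\la/n$ and $z=y+i\theta$, so that $\rho(y)^ne^{-\ip{y}{\la}}=e^{-nI(\xi)}$. Call a term \emph{negligible} if it is $O(Le^{-nI(\xi)-n/L})$.

\emph{The expansion.} By \eqref{eq:cheb} and \eqref{eq:Bn}, $[B_n:w]$ is negligible. By \eqref{eq:split} and \eqref{eq:inv2},
$$
[P^n-B_n:w]=\frac{q_{w_0}^{1/2}}{W_0(q)}\int_\TT\beta_n(z)\frac{e^{-\ip{z}{\la}}}{\bc(z)}\,d^*\theta,
$$
where
$$
\beta_n(z)=\epsilon\sum_{k=0}^{j-1}\big(\pi_{w_0z}(B)^k\bk\big)_{w_0u^{-1}}\big(\bk^T\pi_z(P)^{n-m(k+1)}\big)_v.
$$
Where $\chi_y\neq1$ we have $\|\theta\|\geq1/L$, and Lemma~\ref{lem:bounds} gives $|\beta_n(z)|\leq L\rho(y)^ne^{-n/L}$. So we may insert $\chi_y$ in the integral.

On the support of $\chi_y$, replace $\pi_z(P)^{n-m(k+1)}$ by $\rho(z)^{n-m(k+1)}\Pi(z)$. By Lemmas~\ref{lem:bounds} and~\ref{lem:perturb} the resulting error is negligible. If $A$ is large, then $\rho(z)$ is so close to $\rho(y)$ that
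$$
\|\rho(z)^{-mk}\pi_{w_0z}(B)^k\|\leq Le^{-k/L}.
$$
As $|\rho(z)|\leq\rho(y)$, extending the sum to all $k\geq0$ also gives a negligible error. Since $\rho(w_0z)=\rho(z)$ and $\cE\br=\bk$, the eigenvalue equation reads
$$
\big(\rho(z)^m-\pi_{w_0z}(B)\big)\br(w_0z)=\epsilon\bk.
$$
So the completed sum is $\rho(z)^n\br(w_0z)_{w_0u^{-1}}\bl(z)_v$. Now $1/\bc=\varpi\gamma$, and Proposition~\ref{prop:saddle} with $f=1$ and $g=g_{u,v}$ gives
\begin{equation}\label{eq:additive}
[P^n:w]=n^{-N-r/2}e^{-nI(\xi)}\big(K_w(y)+O(L\Delta(\la)/n)\big).
\end{equation}
Cauchy's inequalities give $|K_w(y)|\leq L\Delta(\la)$.

\emph{The lower bound.} By \eqref{eq:gamma} we may fix a dominant $\nu\in Q$, so far from the walls that for all dominant $\la$ and $y$,
\begin{equation}\label{eq:deep}
\varpi(\la+\nu-\partial)\gamma(y)\geq\tfrac12\varpi(\la+\nu)\gamma(y)\geq\tfrac12\Delta(\la)\gamma(y).
\end{equation}
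Put $w'=ut_{\la+\nu}v$, which is again a polar decomposition. The element $x=w'^{-1}w=v^{-1}t_{-\nu}v$ lies in a fixed finite set. By Lemma~\ref{lem:aperiodic} there are constants $k$ and $\epsilon'>0$ with $P^n\geq\epsilon'EP^{n-k}E\,T_x$ for $n\geq k$. Hence
$$
[P^n:w]\geq\epsilon'\,[EP^{n-k}E:w'].
$$
By \eqref{eq:inv2} with $X=1$ and $Y=P^{n-k}E$, the right side is a positive constant, depending only on $u$ and $v$, times
$$
\int_\TT\widehat{P^{n-k}}(z)\,\frac{e^{-\ip{z}{\la+\nu}}}{\bc(z)}\,d^*\theta.
$$
Up to a negligible error we may insert $\chi_y$ and replace $\widehat{P^{n-k}}$ by $b\rho^{n-k}$. Apply Proposition~\ref{prop:saddle} with the invariant function $f=b\rho^{-k}$ and with $g(z)=\gamma(z)e^{-\ip{z}{\nu}}$. The main term in the bracket is
$$
a(y)b(y)\rho(y)^{-k}e^{-\ip{y}{\nu}}\,\varpi(\la+\nu-\partial)\gamma(y),
$$
and this is at least $\Delta(\la)/L$ by \eqref{eq:deep} and \eqref{eq:gamma}. Thus
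$$
[P^n:w]\geq n^{-N-r/2}e^{-nI(\xi)}\Delta(\la)/L\qquad\text{for }n\geq L.
$$
Comparing with \eqref{eq:additive}, and enlarging the lower bound on $n$, we get $K_w(y)\geq\Delta(\la)/L$. The theorem now follows from \eqref{eq:additive} and \eqref{eq:pn}.
\end{proof}

For walks of finite range, the theorem covers everything except a thin boundary layer.

\begin{cor}
Suppose that $P\in\scA$. Then $D=\fh$, the set $\mathcal M$ is bounded and convex, and $p^{(n)}(c,d)=0$ unless $\la/(n+m)\in\overline{\mathcal M}$. There is $\epsilon_1>0$ such that, for large $n$, the formula of Theorem~\ref{thm:uniform} holds whenever $\la/n\in\mathcal M$ and $\mathrm{dist}(\la/n,\partial\mathcal M)\geq n^{-\epsilon_1}$. The relative error is $O(n^{-1}\mathrm{dist}(\la/n,\partial\mathcal M)^{-C})$.
\end{cor}

\begin{proof}
Here $\Lambda(y)\leq Ce^{C|y|}$. So the convex function $\kappa$ is Lipschitz, and $\mathcal M$ is bounded. By \cite[Theorem~26.5]{rock}, $\mathcal M$ is the interior of the convex set $\{I<\infty\}$.

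Diagonal entries of $\pi_y(P^{n+m})$ are at most $\rho(y)^{n+m}$, and $\pi_y(P^m)\geq\epsilon\cE$. Hence $\|\pi_y(P^n)\|\leq C\rho(y)^{n+m}$, with $C$ independent of $y$. Optimising \eqref{eq:cheb} over $y$ gives the vanishing.

In the coordinates $t_k=e^{\ip{y}{\alpha_k^\vee}}$ the function $\rho$ is semialgebraic, and hence so is $\nabla\kappa$. For small $\varepsilon>0$, the maximum of $\sum_k(t_k+t_k^{-1})$ subject to $\mathrm{dist}(\nabla\kappa(y),\partial\mathcal M)\geq\varepsilon$ is finite and semialgebraic in $\varepsilon$. It is therefore $O(\varepsilon^{-C})$; see \cite[\S2.6]{BCR}. Thus $\Lambda(y)\leq C\,\mathrm{dist}(\nabla\kappa(y),\partial\mathcal M)^{-C}$, and Theorem~\ref{thm:uniform} applies.
\end{proof}

We return to arbitrary $P$. Put $|\la|_*^2=\ip{\kappa''(0)^{-1}\la}{\la}$ and $\omega=N+r/2-1>0$.

\begin{cor}
We have $\Phi(w)\asymp q_w^{-1/2}\Delta(\la)$ on $W$. There is $\epsilon_0>0$ such that, uniformly for $|\la|\leq\epsilon_0n$,
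\begin{equation}\label{eq:moderate}
p^{(n)}(c,d)=C_0\,\Phi(w)\,n^{-N-r/2}e^{-nI(\la/n)}\Big(1+O\Big(\frac{1+|\la|}n\Big)\Big).
\end{equation}
As $\ell(w)\to\infty$, the Green function at the spectral radius satisfies
$$
\sum_{n\geq0}\rho^{-n}p^{(n)}(c,d)\sim2^\omega\,\Gamma(\omega)\,C_0\,\Phi(w)\,|\la|_*^{-2\omega}.
$$
\end{cor}

\begin{proof}
Near $0$ the function $\Lambda$ is bounded, $|y|\leq C|\la|/n$, and $|K_w(y)-K_w(0)|\leq C|y|\Delta(\la)$. Also
$$
I(\xi)=-\log\rho+\tfrac12|\xi|_*^2+O(|\xi|^3).
$$
Fix $w$ and let $n\to\infty$. Theorems~\ref{thm:llt} and~\ref{thm:uniform} give $q_w^{-1/2}K_w(0)=C_0\Phi(w)$ and $K_w(0)\asymp\Delta(\la)$, with constants independent of $w$. The first two assertions follow.

In the Green function, use \eqref{eq:moderate} for $n\geq|\la|/\epsilon_0$ and put $n=t|\la|_*^2$. By dominated convergence, these terms sum asymptotically to
$$
C_0\Phi(w)|\la|_*^{-2\omega}\int_0^\infty t^{-\omega-1}e^{-1/(2t)}\,dt,
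$$
which is the stated expression. For $n<|\la|/\epsilon_0$, apply \eqref{eq:cheb} with $y=\varepsilon\la/|\la|$ and a small fixed $\varepsilon>0$. Since $\kappa(y)-\kappa(0)=O(\varepsilon^2)$, each of these terms is $O(q_w^{-1/2}e^{-\varepsilon|\la|/2})$. Their sum is of smaller order.
\end{proof}

\begin{remark}
We claim no asymptotic formula in the remaining boundary layer, or outside $\mathcal M$ for walks of infinite range.
\end{remark}

\section{Random walks on groups}

Let $G$ be a totally disconnected locally compact group acting on $\cC$ by type preserving automorphisms. Assume that the action is strongly transitive, with compact open chamber stabilisers. The main example is a simply connected semisimple group without anisotropic factors over a non-archimedean local field, acting on its Bruhat--Tits building.

Let $\cI$ be the stabiliser of a chamber and let $K=\cI W_0\cI$. The group $G$ is unimodular, and we give $\cI$ Haar measure $1$. Then $\scA$ is the convolution algebra $C_c(\cI\backslash G/\cI)$, with $A_w=q_w^{-1}1_{\cI w\cI}$ and $\Tr(F)=F(1)$. The element $E$ is the Haar probability measure of $K$. The Macdonald spherical functions are $\varphi_z(g)=\widehat{A_w}(z)$ for $g\in\cI w\cI$. For a finite measure $X$ we write $\widehat X(z)=\int\varphi_z\,dX$.

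We use the following standard facts on the spherical principal series \cite{mac1,P1}. Let $\Omega$ be the set of chambers at infinity. It is a homogeneous space of $K$, and we give it the invariant probability measure. There are unitary representations $U_\theta$, $\theta\in\TT$, of $G$ on $L^2(\Omega)$ such that:
\begin{enumerate}
\item $|U_\theta(g)\phi|=U_0(g)|\phi|$, and $K$ acts by the permutation representation;
\item $\theta\mapsto U_\theta(g)$ is norm continuous for each $g$;
\item $\ip{U_\theta(g)1}{1}=\varphi_{i\theta}(g)$.
\end{enumerate}
In this section $\cE=U_\theta(E)$ is the projection onto the constants. A compact open subgroup has finitely many orbits on $\Omega$. So $U_\theta(\phi)$ has rank bounded independently of $\theta$ when $\phi$ is locally constant with compact support. By density, $U_\theta(f)$ is compact for $f\in L^1(G)$.

Call an absolutely continuous probability measure $\mu$ \emph{irreducible and aperiodic} if, on each compact set, some convolution power of $\mu$ dominates a positive multiple of Haar measure.

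\begin{thm}\label{thm:group}
Let $\mu$ be an irreducible and aperiodic absolutely continuous probability measure on $G$, and let $\rho$ be the spectral radius of $U_0(\mu)$. There are $C_0>0$ and a positive continuous function $\psi$ on $G$, with $\psi(1)=1$, such that
$$
\lim_{n\to\infty}\rho^{-n}n^{N+r/2}\int_G\phi\,d\mu^{*n}=C_0\int_G\phi(g)\psi(g)\,dg\qquad\text{for all }\phi\in C_c(G).
$$
If $\mu$ has a density $f\in C_c(G)$, then $f^{*n}(g)\sim C_0\psi(g)\rho^nn^{-N-r/2}$ for every $g$.
\end{thm}

\begin{proof}
Choose $m$ and $\epsilon$ with $\mu^{*m}\geq\epsilon Z$. Define $B$ and $B_n$ as before, with $\mu$ in place of $P$, so that \eqref{eq:split} holds.

\emph{Spectral gaps.} The operator $T=U_0(\mu)$ is compact and positive, and $T^m\geq\epsilon\cE$. We apply the Jentzsch--Krein--Rutman theorem \cite[Chapter~V]{schaefer}. It says that $\rho>0$ is an algebraically simple eigenvalue, that the rest of the spectrum lies in a smaller disc, and that $T$ and $T^*$ have almost everywhere positive eigenfunctions for $\rho$. Let $\cP$ be the spectral projection, and put $\psi(g)=\tr(\cP U_0(g^{-1}))>0$.

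For $0\leq t\leq\epsilon\widehat Z(0)$ the operator $T^m-t\cE$ is positive, so its spectral radius is nonincreasing in $t$. Near $t=0$ the spectral radius is $\rho^m-t\ip{\cP1}{1}+O(t^2)$. It is therefore at most $\rho^m-t/C$ on the whole interval. The dominations used in Lemma~\ref{lem:bounds} now give three facts. First, $\|U_\theta(B_n)\|=O(\vartheta^n\rho^n)$ for some $\vartheta<1$. Second, a bound of the same form holds for $U_\theta(\mu)^n$, uniformly outside any neighbourhood of $\theta=0$. Third, $U_\theta(\mu)$ has spectral radius at most $\rho e^{-\|\theta\|^2/C}$.

The map $\theta\mapsto U_\theta(\mu)$ is norm continuous. So near $0$ we have
$$
U_\theta(\mu)^n=\rho_\theta^n\cP_\theta+O(\vartheta^n\rho^n),
$$
where the eigenvalue $\rho_\theta$ and the rank one projection $\cP_\theta$ are continuous in $\theta$.

\emph{Analyticity of the eigenvalue.} Normalise the eigenfunction $r_\theta$ by $\ip{r_\theta}{1}=1$. Then $(\rho_\theta^m-U_\theta(B))r_\theta=\epsilon1$. Inverting and pairing with $1$ gives
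$$
\Psi(\rho_\theta,i\theta)=1,\qquad\text{where}\quad\Psi(\zeta,z)=\epsilon\sum_{k\geq0}\zeta^{-m(k+1)}\widehat{B^k}(z).
$$
We have $\widehat{B^k}(0)\leq C(\vartheta\rho)^{mk}$, and $\widehat{B^k}\leq1$ on the convex hull of $W_0\eta$. By log-convexity, there is $\vartheta'<1$ such that
$$
|\widehat{B^k}(z)|\leq\widehat{B^k}(\mathrm{Re}\,z)\leq C(\vartheta'\rho)^{mk}\qquad\text{for $z$ near $0$}.
$$
So $\Psi$ is holomorphic near $(\rho,0)$. It is $W_0$-invariant in $z$, real at real points, and $\partial_\zeta\Psi(\rho,0)<0$. The implicit function theorem gives $\rho_\theta=e^{\kappa(i\theta)}$, with $\kappa$ holomorphic, invariant, and real on $\fh$ near $0$. Thus $\nabla\kappa(0)=0$, and the third fact above gives $\kappa''(0)>0$.

\emph{Conclusion.} Let $\phi$ be locally constant with compact support, and put $\check\phi(g)=\phi(g^{-1})$. By \eqref{eq:inv1} and continuity, every bi-$K$-invariant $F\in L^1(G)$ satisfies $F(1)=\int\ip{U_\theta(F)1}{1}\,d\mu_0$. If $X$ and $Y$ are finite measures and $\nu=X*E*Y$, we deduce that
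$$
\int\phi\,d\nu=(E*Y*\check\phi*X*E)(1)=\int_\TT\tr\big(U_\theta(\nu)U_\theta(\check\phi)\big)\,d\mu_0(\theta).
$$
So the two outer expressions agree for $\nu=\mu^{*n}-B_n$.

For $\nu=B_n$ both are $O(\vartheta^n\rho^n)$. On the left this is because $|\phi|\leq C\varphi_0$, and on the right because $U_\theta(\check\phi)$ has bounded rank. Therefore
$$
\int\phi\,d\mu^{*n}=\int_{|\theta|<\epsilon'}e^{n\kappa(i\theta)}\,\tr\big(\cP_\theta U_\theta(\check\phi)\big)\,d\mu_0(\theta)+O(\vartheta^n\rho^n),
$$
after increasing $\vartheta<1$ if necessary. Substitute $\theta=\theta'/\sqrt n$ and use dominated convergence. Since $\tr(\cP U_0(\check\phi))=\int\phi\psi$, we obtain the stated limit, with $C_0$ given by \eqref{eq:C0}. It extends to $C_c(G)$ by squeezing between locally constant functions.

Finally, $f^{*n}(g)=\int f(x^{-1}g)\,d\mu^{*(n-1)}(x)$, and
$$
\int f(x^{-1}g)\psi(x)\,dx=\tr(\cP TU_0(g^{-1}))=\rho\,\psi(g).
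$$
This gives the last assertion.
\end{proof}

\section*{Part II: Harmonic analysis on affine Hecke algebras}

\section{The principal series and the trace}\label{sec:hecke}

\subsection{Structure of the Hecke algebra}

We use two published results. The first is the alcove walk basis \cite{goertz,ram}; see also \cite[\S5.1]{PS}. There is a basis $\{x_w\mid w\in W\}$ of $\scA$ with $x_1=1$ and $x_{ws}=x_wT_s^{\pm1}$, where the sign is that of the crossing from $w$ to $ws$.

Put $x^\mu=x_{t_\mu}$. Signs of crossings are translation invariant, so $x^\mu x_w=x_{t_\mu w}$. Minimal galleries show that $x_v=T_{v^{-1}}^{-1}$ for $v\in W_0$, and that $x_w=T_w$ if $w$ lies in $S_0$. In the latter case $w$ is also the shortest element of $W_0w$. So the polar decomposition gives
\begin{equation}\label{eq:Tw}
T_w=T_u\,x^\la\,x_v.
\end{equation}
For a finite sum $p(z)=\sum p_\mu e^{\ip{z}{\mu}}$ we write $p(x)=\sum p_\mu x^\mu$.

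The second result is Macdonald's formula \cite{mac1}, \cite[\S5.5]{mac2}; for $q_\alpha=q'_\alpha$ see also \cite[\S5.2]{PS}. For all $\mu\in Q$,
\begin{equation}\label{eq:mac}
Ex^\mu E=P_\mu(x)E,\qquad P_\mu(z)=\frac{q_{w_0}}{W_0(q)}\sum_{v\in W_0}e^{\ip{vz}{\mu}}\bc(vz),
\end{equation}
and $P_\mu$ is a finite sum of exponentials.

Let $\sharp$ be the linear anti-involution of $\scA$ with $T_w^\sharp=T_{w^{-1}}$. Then $E^\sharp=E$, and
\begin{equation}\label{eq:sharp}
(x^\mu)^\sharp\,T_{w_0}=T_{w_0}\,x^{-w_0\mu}.
\end{equation}
Indeed, for dominant $\mu$ the lengths add on both sides of $t_{-\mu}w_0=w_0t_{-w_0\mu}$, and dominant elements generate $Q$.

\begin{proof}[Proof of Proposition~\ref{prop:principal}]
The $x_v$, $v\in W_0$, form a basis of $\scA$ as a left module over the span of the $x^\mu$. Define $\pi_z(h)_{u,v}=p_{u,v}(z)$, where $x_uh=\sum_vp_{u,v}(x)x_v$. This is a representation. The product $x_wT_s$ equals $x_{ws}$ for a positive crossing, and $x_{ws}+(q_s^{1/2}-q_s^{-1/2})x_w$ for a negative one. This gives the stated matrices $\pi_z(T_s)$. It also shows that $x_{u^{-1}}T_w$ is $x_{t_\la v}$ plus a nonnegative combination of basis elements, which proves~(1).

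Checking on generators, we find that
\begin{equation}\label{eq:transpose}
\pi_z(h^\sharp)=\pi_{-z}(h)^T.
\end{equation}
Since $x_uE=q_u^{-1/2}E$, the matrix $\pi_z(E)$ has rank one with image $\CC\bk$. It is independent of $z$, idempotent, and symmetric by \eqref{eq:transpose}. This proves~(2).

For the same reason, for $u\in W_0$ and $h\in\scA$,
\begin{equation}\label{eq:hE}
x_uhE=p(x)E,\qquad\text{where }p(z)=(\pi_z(h)\bk)_u.
\end{equation}
Applying $h\mapsto(\pi_z(h)\bk)_1$ to \eqref{eq:mac} gives $\widehat{x^\mu}=P_\mu$. By \eqref{eq:hE} with $u=1$, every $\widehat h$ is a combination of the $P_\mu$. This proves~(3).

The character $A_w\mapsto1$ of $\scA$ sends $x_v$ to $q_v^{-1/2}$ for $v\in W_0$, and sends $x^\mu$ to $e^{\ip{\eta}{\mu}}$ for some $\eta\in\fh$. Applying it to the definition of $\pi_z$ gives $\pi_\eta(A_w)\bk=\bk$, so $\widehat{A_w}(\eta)=1$. For nonzero dominant $\mu\in Q$ we have $e^{\ip{\eta}{\mu}}=q_{t_\mu}^{1/2}>1$. Hence $\max_{v\in W_0}\ip{v\eta}{y}>0$ for all $y\neq0$, which proves~(4).
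\end{proof}

\subsection{The trace}

The first part of the next proof is the argument of \cite[\S6.2]{PS}.

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
By dominated convergence we may assume that $X,Y\in\scA$. Since $\bc(z)\bc(-z)$ is $W_0$-invariant, \eqref{eq:mac} gives
\begin{equation}\label{eq:Pint}
\int_\TT P_\mu(i\theta)\,d\mu_0(\theta)=\frac1{W_0(q)}\int_\TT\frac{e^{i\ip{\theta}{\mu}}}{\bc(-i\theta)}\,d^*\theta\qquad(\mu\in Q).
\end{equation}
The function $1/\bc(-i\theta)$ is an absolutely convergent power series in the $e^{i\ip{\theta}{\alpha_k^\vee}}$, with constant term $1$. So for dominant $\mu$ the right side of \eqref{eq:Pint} is $\delta_{\mu,0}/W_0(q)$. This equals $\Tr(T_{t_\mu}E)=\Tr(Ex^\mu E)$.

By \eqref{eq:Tw}, the elements $Ex^\mu E$ with $\mu$ dominant span $E\scA E$. Hence
$$
\Tr(EhE)=\int_\TT\widehat h(i\theta)\,d\mu_0(\theta)\qquad\text{for all }h\in\scA.
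$$
Taking $h=YX$ proves \eqref{eq:inv1}. Taking $h=p(x)$ and using \eqref{eq:Pint} gives
\begin{equation}\label{eq:trp}
\Tr(Ep(x)E)=\frac1{W_0(q)}\int_\TT\frac{p(i\theta)}{\bc(-i\theta)}\,d^*\theta.
\end{equation}

By \eqref{eq:Tw} and the trace property,
$$
[XEY:w]=\Tr\big((XEY)^\sharp T_w\big)=\Tr\big(EX^\sharp T_u\cdot x^\la\cdot x_vY^\sharp E\big).
$$
By \eqref{eq:hE} and \eqref{eq:transpose}, $x_vY^\sharp E=p_1(x)E$ with $p_1(z)=(\bk^T\pi_{-z}(Y))_v$.

Next, $T_{w_0}=T_{u^{-1}}T_{uw_0}$, so $T_{u^{-1}}=T_{w_0}x_{w_0u^{-1}}$. By \eqref{eq:hE},
$$
T_{u^{-1}}XE=T_{w_0}\,p(x)E,\qquad p(z)=(\pi_z(X)\bk)_{w_0u^{-1}}.
$$
Applying $\sharp$ and \eqref{eq:sharp} gives $EX^\sharp T_u=q_{w_0}^{1/2}Ep_2(x)$, where $p_2(z)=p(-w_0z)$. Therefore
$$
[XEY:w]=q_{w_0}^{1/2}\,\Tr\big(E\,p_2(x)x^\la p_1(x)\,E\big).
$$
Use \eqref{eq:trp} and replace $\theta$ by $-\theta$. This is \eqref{eq:inv2} for $y=0$. The integrand is periodic, and holomorphic near $\overline{S_0}+i\fh$, so the contour may be moved to any dominant $y$.
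\end{proof}

\section{A saddle point estimate up to the walls}\label{sec:saddle}

Near a wall, the leading term in Laplace's method is small and the usual error term can exceed it. We deal with this by dividing the whole integral by $\varpi$ before estimating.

\begin{proof}[Proof of Proposition~\ref{prop:saddle}]
Write $\xi=\la/n$. By Lemma~\ref{lem:perturb} and Cauchy's inequalities, if $A$ is large then $\mathrm{Re}\,\kappa''(y'+i\theta)\geq1/L$ for $y'\in\cK_y$ and $\theta\in\mathrm{supp}\,\chi_y$.

\emph{Step 1: the case $g=1$.} For $y'\in\cK_y$ put $\la'=n\nabla\kappa(y')$ and
$$
J(y')=\int_\fh(\varpi f)(z)\,e^{n\kappa(z)-\ip{z}{\la'}}\chi_y(\theta)\,d\theta,\qquad z=y'+i\theta.
$$
Taylor's formula and the substitution $\theta=\phi/\sqrt n$ give
$$
J(y')=n^{-r/2}e^{-nI(\la'/n)}F(y',n^{-1/2}),
$$
where for $|t|\leq1$,
$$
F(y',t)=\int_\fh(\varpi f)(y'+it\phi)\exp\Big(-\!\int_0^1(1-\tau)\kappa''(y'+i\tau t\phi)(\phi,\phi)\,d\tau\Big)\chi_y(t\phi)\,d\phi.
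$$
The derivatives of the integrand in $(y',t)$, up to order $N+2$, are bounded by $L(1+|\phi|)^Ce^{-|\phi|^2/L}$. So $F$ has $C^{N+2}$ norm at most $L$. Substituting $\phi\mapsto-\phi$ shows that $F$ is even in $t$. Substituting $\phi\mapsto s_\alpha\phi$ shows that $F(s_\alpha y',t)=-F(y',t)$, so $F$ vanishes on each wall $H_{\alpha,0}$.

Suppose that a smooth function on the convex invariant set $\cK_y$ vanishes on $H_{\alpha,0}$. Its quotient by $\ip{y'}{\alpha^\vee}$ is a constant times the average of its normal derivative over the segment from $y'$ to the wall. So the division costs one derivative and a constant factor. By continuity, the quotient still vanishes on any other wall on which the function vanished.

After $N$ such divisions we see that $F/\varpi$ has $C^2$ norm at most $L$. It is even in $t$, and its value at $t=0$ is a Gaussian integral. Thus
$$
F(y',t)=\varpi(y')\Big(\frac{(2\pi)^{r/2}f(y')}{\sqrt{\det\kappa''(y')}}+O(Lt^2)\Big).
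$$
Now $\varpi(\nabla\kappa(y'))=n^{-N}\varpi(\la')$, and the ratio $\varpi(y')/\varpi(\nabla\kappa(y'))$ is at most $L$. Therefore
\begin{equation}\label{eq:J}
J(y')=n^{-N-r/2}e^{-nI(\la'/n)}\,\varpi(\la')\big(a(y')f(y')+O(L/n)\big).
\end{equation}

\emph{Step 2: the case $g(z)=e^{-\ip{z-y}{\nu}}$, with $\nu$ in a fixed finite subset of $\fh$.} For $n\geq L$, the inverse function theorem gives $y'$ with $n\nabla\kappa(y')=\la+\nu$ and $|y'-y|\leq L/n$. Let
$$
\Theta(z)=(\varpi fg)(z)\,e^{n\kappa(z)-\ip{z}{\la}},\qquad y_\tau=y+\tau(y'-y).
$$
The Cauchy--Riemann equations and an integration by parts give
$$
\frac d{d\tau}\int\Theta(y_\tau+i\theta)\chi_y(\theta)\,d\theta=i\int\Theta(y_\tau+i\theta)\,\ip{y'-y}{\nabla\chi_y(\theta)}\,d\theta.
$$
We have $n\kappa(y_\tau)-\ip{y_\tau}{\la}=-nI(\xi)+O(L/n)$, and $|\theta|\geq1/L$ on the support of $\nabla\chi_y$. So the right side is $O(Le^{-nI(\xi)-n/L})$. Up to this error, the required integral (at $\tau=0$) equals $e^{\ip{y}{\nu}}J(y')$ (at $\tau=1$).

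Now substitute into \eqref{eq:J} the estimates
\begin{gather*}
nI(\xi+\nu/n)=nI(\xi)+\ip{y}{\nu}+O(L/n),\\
a(y')f(y')=a(y)f(y)+O(L/n),\qquad|\varpi(\la+\nu)|\leq C\Delta(\la).
\end{gather*}
Since $\varpi(\la+\nu)=\varpi(\la-\partial)g(y)$, we obtain the proposition for this $g$.

\emph{Step 3: the general case.} Fix a finite subset of $\fh$ on which no nonzero polynomial of degree at most $2N+1$ vanishes. As $\nu$ runs over this set, the $(2N+1)$-jets at $y$ of the functions $e^{-\ip{z-y}{\nu}}$ span all such jets. By Cauchy's inequalities,
$$
g(z)=\sum_\nu g_\nu\,e^{-\ip{z-y}{\nu}}+O\big(L|z-y|^{2N+2}\big),\qquad|g_\nu|\leq L.
$$
Step~2 applies to the finite sum, and $\varpi(\la-\partial)g(y)$ depends only on the $N$-jet of $g$. The remainder contributes at most
$$
Le^{-nI(\xi)}\int_\fh|\theta|^{2N+2}e^{-n|\theta|^2/L}\,d\theta\leq Le^{-nI(\xi)}\,n^{-N-r/2-1}.
$$
Since $\Delta(\la)\geq1$, this is within the stated error.
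\end{proof}

\end{document}
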